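\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Open problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\DUP}{\mathrm{DUP}(q^2)}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{The largest triangle-free induced subgraphs\\ of the unitary polarity graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
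Let $\tf(q)$ be the largest number of non-absolute vertices inducing a triangle-free subgraph of the unitary polarity graph of $\mathrm{PG}(2,q^2)$. Mattheus and Pavese proved that $\tf(q)\le (q^4+q)/2$. We show that $\tf(q)=q^4/2$ for every even $q$. In odd characteristic $p$, we show that $\tf(q)/q^4$ is asymptotically $\frac13+\frac1{3p}$ if $p\equiv2\pmod 3$ and $\frac13$ otherwise. In the first case we also find the exact value when $q$ is a large power of $p$. This answers a question of Loucks and Timmons in the negative.
\end{abstract}

\section{Introduction}

Let $\perp$ be a polarity of a finite projective plane. Its \textbf{polarity graph} has the points as vertices, with $x$ adjacent to $y$ when $x\in y^\perp$. A point is \emph{absolute} if it is adjacent to itself. Absolute points lie in no triangle, and one asks how many non-absolute points can induce a triangle-free subgraph. Since polarity graphs have no $4$-cycles, such subgraphs have girth at least five.

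The problem was raised by Mubayi and Williford \cite{MW} for orthogonal polarities. Loucks and Timmons \cite{LT} proved that one can never keep more than about half of the vertices, and asked whether half can always be reached asymptotically. In Desarguesian planes it can for orthogonal polarities, by Parsons \cite{P}, and for pseudo polarities, by Mattheus, Pavese and Storme \cite{MPS}.

The remaining Desarguesian case is the graph $\DUP$ of a unitary polarity of $\mathrm{PG}(2,q^2)$, where $q=p^m$ with $p$ prime. Write $\tf(q)$ for the maximum in this graph. The best bounds we know of are those of Mattheus and Pavese \cite{MP}. They proved
\begin{equation}\label{MPbound}
\tf(q)\le (q^4+q)/2,
\end{equation}
in fact for unitary polarities of arbitrary planes. They constructed examples of size $q^4/2$ for $p=2$, of size $kq^4/p$ for $p=3k\pm1$, and of order $q^3$ for $p=3$. Their first open problem asks for examples of size $(\frac12+o(1))q^4$ when $q$ is odd.

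We first close the gap in characteristic two.

\begin{theorem}\label{Th1}
If $q$ is even, then $\tf(q)=q^4/2$.
\end{theorem}

For odd $q$ the bound \eqref{MPbound} is not even asymptotically sharp. Put
\[
c_p=\begin{cases}\frac13+\frac1{3p}&\text{if }p\equiv2\pmod3,\\[2pt] \frac13&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{Th2}
As $q\to\infty$ we have $\tf(q)=(c_p+o(1))q^4$, uniformly in $p$.
\end{theorem}

Since $c_p\le 2/5$ for odd $p$, the examples asked for in \cite{MP} do not exist, and the answer to the question of \cite{LT} is no. When $c_p>1/3$ we can remove the error term.

\begin{theorem}\label{Th3}
Let $p\ge5$ with $p\equiv2\pmod3$. If $q$ is a sufficiently large power of $p$, then $\tf(q)=c_pq^4+(1-c_p)q^2$.
\end{theorem}

Triangles are orthonormal bases, so a Hermitian form has the same sum on all of them. In the spirit of Gleason's theorem \cite{Gl}, we show that such forms govern all large triangle-free sets. For $q$ even we start from the spectral argument of \cite{MP} and correct a large set point by point, as in the decoding of expander codes \cite{SS}. For $q$ odd the key step is to compare a triangle with its mirror image. Around this step we use Gowers' method of differentiating and integrating \cite{Go1}, quasirandomness \cite{Go2}, dual functions as in Peluse's degree lowering \cite{Pe}, and Green's transference \cite{Gr2}.

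\section{Preliminaries about $\DUP$}

Let $F=\F_q$, $K=\F_{q^2}$, $\bar a=a^q$, $N(a)=a\bar a$ and $\T=\{a\in K:N(a)=1\}$. Let $\Tr:F\to\F_p$ be the trace and $\psi(a)=\exp(2\pi i\Tr(a)/p)$. The polarity is given by the form $(v,w)=w^*v$ on $K^3$.

The set $X$ of non-absolute points has size $n=q^4-q^3+q^2$. We represent $x\in X$ by a vector with $(x,x)=1$, which is unique up to $\T$, and put $P_x=xx^*$. The line $x^\perp$ has $q+1$ absolute points. Its other $d=q^2-q$ points pair up into the $D=d/2$ triangles through $x$. A \emph{frame} is an ordered triangle $(x,y,z)$. The unitary group is transitive on frames, and
\begin{equation}\label{sumI}
P_x+P_y+P_z=I .
\end{equation}
The adjacency matrix $\bA$ of $\DUP$, with loops, has row sums $q^2+1$ and satisfies $\bA^2=q^2I+J$. This gives the expander mixing lemma
\begin{equation}\label{eml}
\Big|\sum_{x\in y^\perp}f(x)g(y)-\frac{q^2+1}{q^4+q^2+1}\sum f\sum g\Big|\le q\Big(\sum|f|^2\sum|g|^2\Big)^{1/2}.
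\end{equation}

Fix $o\in X$. The \emph{level} of $x\in X$ is $\mu(x)=\tr(P_oP_x)=N((x,o))$. By \eqref{sumI}, the levels of a frame add up to $1$. Writing $x=\alpha o+v$ with $v\in o^\perp$, one finds that the level sets $X_\mu$ have sizes
\begin{equation}\label{levels}
|X_0|=q^2-q,\qquad |X_1|=q^3+q^2-q,\qquad |X_\mu|=q^3-q\quad(\mu\ne0,1).
\end{equation}

Let $\cM$ be the $F$-space of Hermitian $3\times3$ matrices. For $A\in\cM$ put $e_A(x)=\psi(\tr AP_x)$. The symbol $\E$ denotes an average, over $X$ unless stated otherwise.

\begin{lemma}\label{gauss}
If $A$ is not scalar, then $\E e_A=O(q^{-1})$. If moreover no $A-tI$ has rank one, then $\E e_A=O(q^{-2})$. If the form of $A$ on $x^\perp$ is not a multiple of $(\cdot,\cdot)$, then $e_A$ has mean $O(q^{-1})$ on $X\cap x^\perp$.
\end{lemma}
\begin{proof}
In dimension $k$, the sum of $\psi(v^*Av)$ over unit vectors equals $q^{-1}\sum_{t\in F}\psi(t)\sum_{v}\psi(v^*(A-tI)v)$. The inner sum has modulus $q^{2k-\mathrm{rank}(A-tI)}$, and the rank is $k$ for all but at most $k$ values of $t$. Take $k=3$ and $k=2$.
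\end{proof}

\section{The upper bound for $q$ even}

The graph on $X$ for $q=2$ consists of four disjoint triangles, so $\tf(2)=8$. Let $q\ge4$ be even. Given $S\subseteq X$, call a triangle \emph{odd} if it contains an odd number of points of $S$. Call $S$ \emph{even} if it has no odd triangle. Even sets are triangle-free.

\begin{lemma}\label{spectral}
Let $S$ be triangle-free with $t$ odd triangles. Put $\Delta=(q^4+q)/2-|S|$ and $\be=\frac{q^2+q}2\one-(\bA+qI)\one_S$. For $x\in S$, the entry $\be(x)$ is the number of odd triangles through $x$. Moreover
\[
\bA\be=q\be+\Delta\one,\qquad \sum_x\be(x)=(q^2+q+1)\Delta,\qquad \sum_x\be(x)^2+2qt=\Delta(q^3+q^2+\Delta).
\]
\end{lemma}
\begin{proof}
For $x\in S$ we have $\be(x)=D-|x^\perp\cap S|$. This gives the first claim, and also $\be\cdot\one_S=t$. The first identity follows from $(\bA-qI)(\bA+qI)=J$, and the second from summing the first. Finally
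$\be\cdot\be=\frac{q^2+q}2\,\be\cdot\one-(2q\be+\Delta\one)\cdot\one_S$, which is the third.
\end{proof}

For an absolute point $u$, the unitary elations with centre $u$ are the involutions $\rho_s:v\mapsto v+s(v,u)u$ with $s\in F^*$. With $\rho_0$ they form a group $Z_u\cong(F,+)$. For $x\in X\setminus u^\perp$ put $\lambda(x)=(x,x)/N((x,u))$. Then
\[
T_u(x)=\{x,\ \rho_{\lambda(x)}x,\ x^\perp\cap u^\perp\}
\]
is a triangle. If $y\ne x$ and $y\notin x^\perp$, then at most one elation maps $x$ to $y$. Indeed, $\rho_sx$ is a unit vector with $(\rho_sx,x)\in F$. Since $\T\cap F=\{1\}$, the point $y$ has at most one such representative.

\subsection{Removing the odd triangles}

\begin{lemma}\label{flip}
Suppose that $S\subseteq X$ has $t$ odd triangles, where $0<t\le t_0:=q^2(q-2)/4$. Then some point lies in more than $D/2$ odd triangles.
\end{lemma}
\begin{proof}
Let $\tau=\{x_1,x_2,x_3\}$ be an odd triangle. Let $u$ be one of the $2(q+1)(D-1)$ absolute points on no side of $\tau$, and put $\lambda_i=\lambda(x_i)$. Since $\sum1/\lambda_i=(u,u)=0$, the $\lambda_i$ are distinct and generate an additive group $\Sigma$ of order $4$ or $8$. The triangles $\rho_s\tau$ with $s\in\Sigma$ and $T_u(\rho_sx_i)$ with $s\in\Sigma/\{0,\lambda_i\}$ cover every point an even number of times. So one of them, $\tau'\ne\tau$, is odd. It has one of three types:
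\[
(0)\ \ T_u(x_i);\qquad (1)\ \ \rho_s\tau\ \text{ with }s\neq0;\qquad (2)\ \ T_u(\rho_sx_i)\ \text{ with }s\ne0,\lambda_i.
\]
Triangles of types (1) and (2) are disjoint from $\tau$, because $u$ is on no side of $\tau$.

Let $x$ lie in the largest number $b$ of odd triangles. Choose such a $\tau'$ for every pair $(\tau,u)$ with $x\in\tau$. We bound how often a given $\tau'$ is chosen.

\emph{Type (0).} Here $\tau'$ shares a vertex with $\tau$, and $u$ lies on a side of $\tau'$ through that vertex. So there are at most $2(q+1)$ choices of $u$ for each $\tau$.

\emph{Type (2).} There is at most one edge between two disjoint triangles. So $\tau$ and $\tau'$ determine $x_i$ and the vertex $x_i^\perp\cap u^\perp$ of $\tau'$. Either remaining vertex of $\tau'$ then determines $u$. So there is at most one $u$ for each $\tau$.

\emph{Type (1).} The elation $\rho$ determines the pair $(\tau,u)=(\rho\tau',u)$. If no vertex of $\tau'$ is adjacent to $x$, then at most three elations map $x$ into $\tau'$. Suppose that $c\in\tau'$ is adjacent to $x$. Then $\rho x=c$, for otherwise $u\in c^\perp$ and $c=\rho c\in\tau\cap\tau'$. This leaves at most $q+1$ elations, one for each absolute point of the line $xc$.

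Moreover, at most one of these serves a given $\tau$. If $\rho$ and $\rho'$ both do, then $\rho'\rho$ fixes $x$ and $c$, so it has odd order. It preserves $\tau$, so it fixes a second vertex $y\in\tau$. Hence both centres are the intersection of $xc$ with the line joining $y$ to $\rho y$, and $\rho=\rho'$.

The triangles $\tau'$ through $x$ account for at most $2(q+1)b(b-1)$ pairs. This leaves at least $2(q+1)b(D-b)$ pairs for the other $t-b$ odd triangles. Each of these meets at most one $\tau$, and the number $t'$ that meet one is at most $\min\{2b(b-1),t-b\}$. Each of those $t'$ triangles is chosen at most $2(q+1)+(b-1)+\min\{b-1,q+1\}$ times. Each of the rest is chosen at most $b+\max\{3,\min\{b,q+1\}\}$ times. Therefore
\begin{align}
2(q+1)b(D-b)&\le 2qt'+\max\{2b,b+3\}(t_0-b),\label{small}\\
2(q+1)b(D-b)&\le(b+3q+2)(t_0-b).\label{large}
\end{align}

Suppose that $b\le D/2$. For $b=1$ and $b=2$, inequality \eqref{small} reads $2q^2-3q+2\le0$ and $3q^3+10q^2-72q+8\le0$, and both are false. For $3\le b\le q$, it gives $b\ge(q^2+2q+6)/12$ on using $t'\le2b(b-1)$. This leaves $(q,b)=(4,3)$ and $(8,8)$. There $t'\le t_0-b$ turns \eqref{small} into $90\le70$ and $2880\le2816$.

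Finally let $q+1\le b\le D/2$, so that $q\ge8$. The left side of \eqref{large} minus the right side is concave in $b$. At the two endpoints it equals $(q^3-6q^2+4)/4$ and $q(q^4-10q^3+22q^2+15q-8)/16$. Both are positive, a contradiction.
\end{proof}

\subsection{Even sets}

\begin{lemma}\label{even}
An even set $S$ has at most $q^4/2$ points.
\end{lemma}
\begin{proof}
Let $f=\one_S\bmod2$. Change coordinates so that the form is $v_0\bar w_1+v_1\bar w_0+v_2\bar w_2$, and take $u=(0,1,0)$. The points of $X$ on $u^\perp$ are $\infty_z=(0,\bar z,1)$ with $z\in K$. The other points of $X$ fall into the $Z_u$-orbits
\[
O(z,\nu)=\{(1,w,z): w+\bar w+N(z)=1/\nu\},\qquad z\in K,\ \nu\in F^*.
\]
We use two facts.
\begin{itemize}
\item[(a)] $f(x)+f(\rho_{1/\nu}x)=f(\infty_z)$ for $x\in O(z,\nu)$.
\item[(b)] Let $z\in K$, $\theta\in\T$ and $\nu_1+\nu_2+\nu_3=0$ with $\nu_i\in F^*$. Then there is a triangle with vertices in the orbits $O(z+\theta\nu_i^{-1/2},\nu_i)$.
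\end{itemize}
Fact (a) comes from $T_u(x)$. For (b) with $z=0$, put $r_i=\nu_i^{-1/2}$ and take $(1,0,r_1\theta)$, $(1,r_1r_2,r_2\theta)$, $(1,r_1r_3,r_3\theta)$. For general $z$, apply a unitary map $(1,w,z')\mapsto(1,w+\bar zz'+a,z'+z)$ with $a+\bar a=N(z)$.

Call a function $F^*\to K$ \emph{additive} if it becomes so when extended by $0$. These are the linear combinations of the $\nu^{2^i}$. Note also that the numbers $2^i-2^k$, with $0\le i,k<m$ and $i\ne k$, are distinct and non-zero modulo $q-1$.

\emph{Step 1: $f$ is $\F_2$-affine on each orbit.} Fix $z$ and $\theta$. Let $j$ be the largest $\F_2$-degree of $f$ on the orbits $O(z+\theta\nu^{-1/2},\nu)$, and suppose that $j\ge2$. The $j$-th differences of $f$ along these orbits define a function $\omega(\nu;s_1,\dots,s_j)$, which is symmetric, alternating and multi-additive in the $s_i$. It is additive in $\nu$ by (b), and it vanishes for $s_1=1/\nu$ by (a).

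A bi-additive function $\sum a_{ik}\nu^{2^i}s^{2^k}$ that vanishes whenever $s=1/\nu$ has $a_{ik}=0$ for $i\ne k$. So it depends only on $\nu s$. Hence $\omega(\nu;s_1,s_2,\dots)=\omega(\nu s_1s_2;1,1,\dots)=0$, a contradiction.

\emph{Step 2: the slopes.} Write $f(\rho_sx)+f(x)=\Tr(s\,\xi(z,\nu))$ on $O(z,\nu)$, with $\xi(z,\nu)\in F$. In the situation of (b),
\begin{equation}\label{xi}
\sum_{i=1}^3\xi(z+\theta\nu_i^{-1/2},\nu_i)=0 .
\end{equation}
The functions $\nu$, $\nu z$, $\nu N(z)+1$ and their $2^k$-th powers satisfy \eqref{xi}. We claim that they span all $K$-valued solutions.

Write a solution as $\sum_{E<q^2}c_E(\nu)z^E$, and take $E$ of largest binary weight with $c_E\ne0$. The coefficient of $z^E$ in \eqref{xi} shows that $c_E$ is additive. Let $2^k$ be a binary digit of $E$, and consider the coefficient of $z^{E-2^k}$. The characters $1$ and $\theta^{2^l}$ $(0\le l<2m)$ of $\T$ are distinct, so $c_E(\nu)\nu^{-2^{k-1}}$ is additive too.

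Now $2^i-2^{k-1}$ is a power of $2$ modulo $q-1$ only when $i\equiv k\pmod m$. So $c_E$ is a multiple of $\nu^{2^k}$, for every digit $2^k$ of $E$. Hence, if $E\ne0$, the term $c_Ez^E$ is a multiple of $(\nu z)^{2^k}$ or of $(\nu N(z))^{2^k}$. Subtracting the corresponding solution and repeating proves the claim.

Thus $\xi=\alpha+\sum_{k<m}\beta_k(z)\nu^{2^k}$, where $\beta_k(z)=a_kN(z)^{2^k}+(b_kz+b_k'\bar z)^{2^k}+b_k''$ and $\alpha=\sum a_k$. Since $\xi$ takes values in $F$, so do $\alpha$ and the $\beta_k$. By (a), $\Tr(\xi/\nu)=f(\infty_z)$ does not depend on $\nu$. Comparing powers of $\nu$ gives $\beta_k=0$ for $1\le k\le m-2$ and $\beta_{m-1}=\sqrt\alpha$. In particular $a_k=0$ for $k\ge1$. With $\beta=\beta_0$ we obtain
\[
\xi=\alpha+\sqrt{\alpha\nu}+\beta(z)\nu,\qquad f(\infty_z)=\Tr\beta(z),\qquad \beta(z)=\alpha N(z)+bz+\bar b\bar z+b''.
\]

\emph{Step 3: counting.} Each orbit contains $0$, $q/2$ or $q$ points of $S$. The line $u^\perp$ contains $0$, $q^2/2$ or $q^2$ of them if $\alpha=0$, and $(q^2\pm q)/2$ otherwise. So $q/2$ divides $|S|$.

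If $|S|>q^4/2$, then $\Delta=0$ by \eqref{MPbound}, and $\be=0$ by Lemma \ref{spectral}. So every line meets $S$ in $(q^2\pm q)/2$ points, an odd multiple of $q/2$. Hence $\alpha\ne0$, and we can choose $z$ with $\beta(z)=0$. The orbits $O(z,\nu)$, $\nu\in F^*$, make up the non-absolute part of a line. On them $\xi$ vanishes only for $\nu=\alpha$, so exactly $q-2$ of them contain $q/2$ points of $S$. This line therefore meets $S$ in an even multiple of $q/2$ points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
The lower bound is \cite[Theorem 1.2]{MP}. Suppose that $S$ is triangle-free of size $q^4/2+1$, so that $\Delta=q/2-1$. Since $\be$ is integral, $\sum\be(x)^2\ge\sum\be(x)$. Lemma \ref{spectral} then gives $2qt\le\Delta q^3$, that is, $t\le t_0$.

Adding or deleting the point given by Lemma \ref{flip} lowers the number of odd triangles. Repeating this, we reach an even set $S'$. A set differing from $S'$ in exactly $k$ points has at least $k(D-k+1)$ odd triangles, and for $k=q/2$ this exceeds $t_0$. The distance to $S'$ changes by one at each step, so $k=|S\triangle S'|<q/2$.

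By Lemma \ref{even} there is a point $x\in S\setminus S'$, and $D-k+1\le\be(x)\le D\le2q\Delta$. The entries of $\be$ on $x^\perp$ add up to $q\be(x)+\Delta$. Hence
\[
\sum_y\be(y)^2\ge\be(x)^2+\frac{(q\be(x)+\Delta)^2}{q^2+1}\ge2\be(x)^2 .
\]
As $1\le k<q/2$, Lemma \ref{spectral} now gives
\[
\Delta(q^3+q^2+\Delta)\ge2(D-k+1)(D-k+1+qk)\ge2D(D+q)=(q^4-q^2)/2 .
\]
This is false for $\Delta=q/2-1$.
\end{proof}

\section{The upper bound for $q$ odd}

Throughout, $q$ is odd and large. A \emph{bounded} function is complex-valued of modulus at most $1$. Inner products and $L^2$-norms of functions are averages. We write $\gg1$ for a positive lower bound depending only on the constants in the hypotheses, and \emph{many} means a proportion $\gg1$. Put $f^\gamma(x)=f(\gamma x)$ and $\partial_\gamma f=f^\gamma\bar f$. With $(x,y,z)$ a uniformly random frame, define
\[
\Lambda(f,g,h)=\E f(x)g(y)h(z),\qquad (g\star h)(x)=\E[g(y)h(z)\mid x],\qquad \|f\|_\cM=\max_{A\in\cM}|\langle f,e_A\rangle|.
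\]
The form $\Lambda$ is symmetric, and by the Cauchy--Schwarz inequality
\begin{equation}\label{dual}
\Lambda(g\star h,\bar g,\bar h)=\|g\star h\|_2^2\ge|\Lambda(f,g,h)|^2\qquad\text{for bounded }f .
\end{equation}
Most of this section is devoted to the following statement.

\begin{prop}\label{inverse}
If $f,g,h$ are bounded and $|\Lambda(f,g,h)|\gg1$, then $\|f\|_\cM\gg1$.
\end{prop}

\subsection{Mixing estimates}

Fix $o\in X$. Let $L=L_o$ be the unitary group of $o^\perp$, acting trivially on the vector $o$. Let $H=H_o\cong\mathrm{SL}(2,q)$ be its subgroup of determinant one. The homologies $C=C_o=\{I+(\zeta-1)P_o:\zeta\in\T\}$ commute with $L$ and act on $X$ as the centre of $L$ does. They include the reflection $r_o=I-2P_o$.

Call a level, or a point of that level, \emph{generic} if the level is not $0$ or $1$. On each generic level set, $H$ acts regularly and $C$ acts freely. For generic $\boldsymbol\mu=(\mu_1,\mu_2,\mu_3)$ with sum $1$, the frames with these levels form one regular $L$-orbit. These orbits contain all but a proportion $O(1/q)$ of the frames. Write $\Lambda_{\boldsymbol\mu}$ for the average over one such orbit. Let $E_H$ denote averaging over $H$, and put
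\[
\|f\|_o=\max_{A\in\cM}\|E_H(f\bar e_A)\|_2\ \ge\ \|f\|_\cM .
\]

Non-trivial irreducible representations of $H$ have degree at least $(q-1)/2$. In particular, proper subgroups of $H$ have index greater than $(q-1)/2$. By Schur orthogonality, in a unitary representation without invariant vectors,
\begin{equation}\label{Q}
\E_{\gamma\in H}|\langle\gamma v,w\rangle|^2\le\tfrac2{q-1}\|v\|^2\|w\|^2 .
\end{equation}

\begin{lemma}\label{mix}
For generic $\boldsymbol\mu$ and bounded $g,h$, we have $\Lambda_{\boldsymbol\mu}(1,g,h)=(\E_{X_{\mu_2}}g)(\E_{X_{\mu_3}}h)+O(q^{-1/6})$.
\end{lemma}
\begin{proof}
Take a frame $(x,y,z)$ with these levels, and let $v,v'$ be the components of $y,z$ in $o^\perp$. They are non-isotropic, non-orthogonal and independent, since $N((v,v'))=\mu_2\mu_3$ and their Gram determinant is $\mu_1$. Let $G,G'\le L$ be their stabilisers, of order $q+1$. Let $E,E'$ be the projections of $L^2(L)$ onto the right $G$-invariant and right $G'$-invariant functions. We must bound the norm $\sigma$ of $EE'$ on functions of mean zero.

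As $H$ is transitive on $L/G$, the eigenvalue $\sigma^2$ of $EE'E$ has multiplicity at least $(q-1)/2$ if it is non-zero. So it suffices to show that $\tr(EE')^3=O(1)$. Since $|L|\le(q+1)^4$, it is enough to show that
\[
a_1b_1a_2=b_2a_3b_3,\qquad a_i\in G,\ b_i\in G',
\]
has $O(q^2)$ solutions.

In a suitable orthonormal basis, $G=\{\mathrm{diag}(\alpha,1):\alpha\in\T\}$. The lower right entry $b_{22}$ of $b\in G'$ runs injectively over a circle $1-\nu+\nu\T$, with $\nu\in F\setminus\{0,1\}$. For $b\ne1$ the off-diagonal entries are non-zero, so the product $aba'$ determines $a$, $b$ and $a'$. It follows that there are $O(q^2)$ solutions in which some $b_i=1$. In the other solutions $(b_2,a_3,b_3)$ determines the rest.

As $a_3$ varies, $(b_2a_3b_3)_{22}$ runs injectively over a circle with centre $(b_2)_{22}(b_3)_{22}$, and it has to lie on $1-\nu+\nu\T$. Circles with different centres share at most two points, and the centres agree for at most $q$ pairs $(b_2,b_3)$. This gives $O(q^2)$ solutions.
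\end{proof}

\begin{lemma}\label{tame}
If $g,h$ are bounded and $\|g\star h\|_o\gg1$, then $\|g\|_\cM\gg1$.
\end{lemma}
\begin{proof}
There are $A\in\cM$ and a bounded $H$-invariant $\phi$ with $|\Lambda(\phi\bar e_A,g,h)|\gg1$. By \eqref{sumI}, $|\Lambda(\phi,ge_A,he_A)|\gg1$. Let $a,b,c:F\to\mathbb C$ be the means of these three functions on the level sets. By Lemma \ref{mix}, the average of $a(\mu_1)b(\mu_2)c(\mu_3)$ over $\mu_1+\mu_2+\mu_3=1$ has modulus $\gg1$. So $b$ has a Fourier coefficient of modulus $\gg1$. Up to $O(1/q)$, this coefficient is $\E\,ge_{A+tP_o}$ for some $t\in F$.
\end{proof}

\begin{lemma}\label{averages}
\begin{itemize}
\item[(i)] Let $x\in X$, and let $\phi$ be bounded with mean zero on $Y=X\cap x^\perp$. Then $\E_{c,y\in Y}|\E_{R\in C_c}\phi(Ry)|^2=o(1)$.
\item[(ii)] For bounded $g,h$, writing $r=r_o$, we have $\E_{o}\|(gg^r)\star(hh^r)-(g\star h)(g\star h)^r\|_2^2=o(1)$.
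\end{itemize}
\end{lemma}
\begin{proof}
(i) The quantity equals $\E_{c,R}\langle\phi^R,\phi\rangle$. There are $q^3-q$ pairs $(c,R)$, and $L_x$ modulo its centre has order $q^3-q$. Each non-identity element of this quotient arises from at most two pairs. Apply \eqref{Q} on each coset of $H_x$.

(ii) For a frame $(x,y,z)$ put $\phi_x(y)=g(y)h(z)-(g\star h)(x)$. The difference at $x$ is $\E_y\phi_x(y)\phi_{rx}(ry)$. So the quantity is $\E_o\E_{x,y,y'}\Phi\,\Phi^r$, where $\Phi(x,y,y')=\phi_x(y)\overline{\phi_x(y')}$ and $y,y'\in X\cap x^\perp$.

The elements $-r_o$ form a conjugacy class of $\mathrm{SU}(3,q)$. By Gluck's theorem \cite{Gk}, $|\chi(\gamma)|/\chi(1)=O(q^{-1/2})$ for every non-trivial irreducible character $\chi$ and non-central element $\gamma$ of this group. Up to $o(1)$, the quantity is therefore at most the squared norm of the invariant part of $\Phi$. Averaging only over $H_x$ for each $x$ bounds this by $\E_x\E_{\gamma\in H_x}|\langle\phi_x^\gamma,\phi_x\rangle|^2$, which is $O(1/q)$ by \eqref{Q}.
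\end{proof}

\subsection{Integration}

A \emph{$k$-approximate group} is a finite symmetric set $\cA\ni1$ such that $\cA^2$ is covered by $k$ left translates of $\cA$. We use three published results.
\begin{itemize}
\item \cite[Theorem 5.4]{T}. If a finite subset $\mathcal R$ of a group has $\gg|\mathcal R|^3$ solutions of $ab^{-1}=cd^{-1}$, then there is an $O(1)$-approximate group $\cA$ of size $O(|\mathcal R|)$, a left translate of which contains many elements of $\mathcal R$.
\item \cite[Theorem 1.6]{BGT}. A $k$-approximate group $\cA$ is covered by $O_k(1)$ left cosets of a group $\Gamma_0$ having a normal subgroup $\Gamma_1\subseteq\cA^4$ with $\Gamma_0/\Gamma_1$ nilpotent.
\item \cite[Lemma 2.48]{DDT}. For odd $q\ne5$, the first cohomology of $\mathrm{SL}(2,q)$ with values in the $2\times2$ matrices of trace zero vanishes.
\end{itemize}

\begin{lemma}\label{integrate}
If $f$ is bounded and $\|\partial_\gamma f\|_o\gg1$ for many $\gamma\in H$, then $\|f\|_o\gg1$.
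\end{lemma}
\begin{proof}
Let $V=\{A\in\cM:\tr A=\tr AP_o=0\}$. Then $\cM=\langle I,P_o\rangle\oplus V$, so only $A\in V$ matter in the definition of $\|\cdot\|_o$. As an $H$-module, $V$ is the sum of the adjoint module and a module $K^2$ on which the central involution acts as $-1$. Hence $V^H=0$ and $H^1(H,V)=0$.

For $0\ne A\in V$, Parseval's identity on $F$ and Lemma \ref{gauss} give
\[
\|E_He_A\|_2^2=O\Big(q^{-1}+\sum_{t\in F}|\E e_{A+tP_o}|^2\Big)=O(q^{-1}).
\]
So for bounded $g$ and fixed $\eta>0$, only $O(1/\eta)$ elements $A\in V$ have $\|E_H(g\bar e_A)\|_2^2\ge\eta$. Indeed, given boundedly many $A_i$, put $\phi_i=E_H(g\bar e_{A_i})$ and $s=\sum\|\phi_i\|_2^2$. Then $s=\langle g,\sum\phi_ie_{A_i}\rangle\le(s+o(1))^{1/2}$, so $s\le1+o(1)$.

The group $\Gamma=V\rtimes H$ acts on functions by $(A,\gamma)f=e_Af^{\gamma^{-1}}$. For $a\in\Gamma$ put $\Theta(a)=\|E_H(af\cdot\bar f)\|_2^2$. By the previous paragraph, $\Theta\ge\eta$ on only $O(|H|/\eta)$ elements. Also $\Theta(a^{-1}b)=\langle w_b,w_a\rangle$, where $w_a(x,\gamma)=(af)(x)\overline{(af)(\gamma x)}$ on $X\times H$.

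By hypothesis there is a set $\mathcal R\subseteq\Gamma$ on which $\Theta\gg1$ and which projects injectively onto many elements of $H$. Then $\|\E_{a\in\mathcal R}w_a\|_2\gg1$, so $\Theta(a^{-1}b)\gg1$ for many pairs $a,b\in\mathcal R$. These quotients take $O(|H|)$ values. So $a^{-1}b=c^{-1}d$, or equivalently $ca^{-1}=db^{-1}$, has $\gg|\mathcal R|^3$ solutions in $\mathcal R$.

Take $\cA$, $\Gamma_0$ and $\Gamma_1$ from the first two results above. The image of $\Gamma_0$ in $H$ has bounded index, so it is $H$. As $H$ is perfect, $\Gamma_1$ also maps onto $H$. Since $|\Gamma_1|\le|\cA^4|=O(|H|)$, the $H$-invariant group $\Gamma_1\cap V$ has bounded order. Its elements have stabilisers of bounded index, so it lies in $V^H=0$. Thus $\Gamma_1$ is a complement to $V$, and hence $\Gamma_1=\{(A-\gamma A\gamma^{-1},\gamma):\gamma\in H\}$ for some $A\in V$.

As $|\cA\Gamma_1|\le|\cA^5|=O(|H|)$, some coset $a\Gamma_1$ contains many elements of $\mathcal R$. So $\Theta$ has mean $\gg1$ on this coset. With $f'=f\bar e_A$ and $g=\bar e_A\cdot a^{-1}f$, this says that
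\[
\E_{\gamma\in H}\|E_H(f'^{\gamma}\bar g)\|_2^2\gg1 .
\]
By \eqref{Q} on each $H$-orbit, the left side is at most $\|E_Hf'\|_2^2+O(1/q)$.
\end{proof}

\subsection{Functions with a homology symmetry}

For $x=\alpha o+v\in X$ put $M_x=vv^*$, a Hermitian $2\times2$ matrix on $o^\perp$ of trace $1-\mu(x)$. It lies on the cone $\cC=\{M:\det M=0\}$. On generic points, the fibres of $x\mapsto M_x$ are the $C$-orbits. Every frame satisfies $M_x+M_y+M_z=I$.

The determinant is a quadratic form of elliptic type on a $4$-dimensional $F$-space. Let $\beta(M,M')=\det(M+M')-\det M-\det M'$. We have $|\cC|\le q^3$, and a line avoiding $0$ meets $\cC$ in at most two points. For a function $g$ on $\cC$ put $\hat g(B)=q^{-3}\sum_{M\in\cC}g(M)\psi(\beta(B,M))$. The next proof uses the sign of a Gauss sum in the manner of Koh, Lee and Pham \cite{KLP}.

\begin{lemma}\label{cone}
For bounded $g$ we have $\sum_B|\hat g(B)|^4\le8\max_B|\hat g(B)|^2+9/q$.
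\end{lemma}
\begin{proof}
Since $\sum_M\psi(t\det M)=-q^2$ for $t\ne0$, we have
\[
\hat1(B)=1_{B=0}+q^{-2}-q^{-1}1_{\cC}(B)\le1_{B=0}+q^{-2}.
\]
So for $a\ge0$ supported on a set $\Omega$,
\[
q^{-3}\sum_{M\in\cC}\Big|\sum_Ba(B)\psi(\beta(B,M))\Big|^2\le(1+|\Omega|/q^2)\sum_B|a(B)|^2 .
\]
For complex $a$ the same holds with an extra factor $4$. By duality, $\sum_{\Omega}|\hat g|^2\le4+4|\Omega|/q^2$. For $\Omega=\{B:|\hat g(B)|\ge3/q\}$ this yields $\sum_\Omega|\hat g|^2\le8$. Outside $\Omega$, use Parseval's bound $\sum|\hat g|^2\le q$.
\end{proof}

Call $\mathbf M=(M_1,\dots,M_4)\in\cC^4$ a \emph{quadruple} if $M_1+M_3=M_2+M_4$. The sum of $g(M_1)\overline{g(M_2)}g(M_3)\overline{g(M_4)}$ over all quadruples is $q^8\sum|\hat g|^4$. In particular there are $O(q^8)$ quadruples.

\begin{lemma}\label{invariant}
If $f,g,h$ are bounded, $f$ is $C$-invariant and $|\Lambda(f,g,h)|\gg1$, then $\|f\|_o\gg1$.
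\end{lemma}
\begin{proof}
We may assume that the three functions vanish at non-generic points, and we regard $f$ as a function on $\cC$. The operator $T:g\mapsto f\star g$, compressed to generic points, has norm $\gg1$ and commutes with $C$. So $\tr(\Pi_\chi(T^*T)^2)\gg1$ for the projection $\Pi_\chi$ onto some eigenspace of $C$.

Expand this trace as a sum over walks $y_0,\dots,y_4$ on generic points, with $y_4=Ry_0$ for some $R\in C$. Put $Y_i=M_{y_i}$, so that $Y_4=Y_0$, and put $M_i=I-Y_{i-1}-Y_i$. Then $\mathbf M$ is a quadruple, since $M_i=M_{x_i}$ for the third vertex $x_i$ of the triangle on $y_{i-1}y_i$. The walk contributes $\chi(R)^{\pm1}\Phi(\mathbf M)/((q+1)d^4)$, where
\[
\Phi(\mathbf M)=f(M_1)\overline{f(M_2)}f(M_3)\overline{f(M_4)}.
\]
A generic point has at most one neighbour in each generic $C$-orbit. So each sequence $(Y_0,\dots,Y_3)$ comes from at most $q+1$ walks. Consecutive terms $Y,Y'$, in either order, satisfy
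\begin{equation}\label{adj}
\beta(I-Y,Y')=1-\tr Y\ne0,\qquad\text{and so}\qquad\beta(I-Y,Y+Y')=1 .
\end{equation}

Call a sequence \emph{degenerate} if $Y_0+Y_1$, $Y_2-Y_0$, $Y_0+Y_3$ are linearly dependent. Each $Y_i$ has at most $q^2$ successors, so $O(q^7)$ sequences have $Y_1=Y_3$. If $Y_1\ne Y_3$, then $Y_0+Y_1$ and $Y_0+Y_3$ are independent by \eqref{adj}. In a degenerate sequence $Y_2$ then lies in the plane $Y_0+\langle Y_0+Y_1,Y_0+Y_3\rangle$. By \eqref{adj} with $Y=Y_1$, it lies on a line of this plane avoiding $0$, which leaves two choices. So there are $O(q^7)$ degenerate sequences, and they contribute $O(1/q)$.

A non-degenerate sequence is determined by $\mathbf M$ and $Y_0$. The conditions $Y_1,Y_2,Y_3\in\cC$ are then three independent affine equations for $Y_0\in\cC$, and they define a line avoiding $0$. So $\mathbf M$ comes from at most two such sequences. We conclude that
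\[
\Big|\sum_{\mathbf M}W(\mathbf M)\Phi(\mathbf M)\Big|\gg q^8
\]
for a weight $W$ with $|W|\le2$. This weight is $H$-invariant, because $H$ permutes the walks and commutes with $C$. We may therefore replace $\Phi$ by $E_H\Phi$. The Cauchy--Schwarz inequality gives
\[
1\ll q^{-8}\sum_{\mathbf M}|E_H\Phi(\mathbf M)|^2=\E_{\gamma\in H}\sum_B|\widehat{\partial_\gamma f}(B)|^4 .
\]
Now $\beta(B,M_x)=\tr AP_x$ for some $A\in\cM$ depending on $B$. So Lemma \ref{cone} shows that $\|\partial_\gamma f\|_\cM\gg1$ for many $\gamma$. Apply Lemma \ref{integrate}.
\end{proof}

Call $\Xi$ \emph{covariant} at $o$ if there are characters $\chi_\mu$ of $C$ with $\Xi(Rx)=\chi_{\mu(x)}(R)\Xi(x)$ for all $x\in X$ and $R\in C$.

\begin{lemma}\label{covariant}
If $\Xi,g,h$ are bounded, $\Xi$ is covariant at $o$ and $|\Lambda(\Xi,g,h)|\gg1$, then $\|g\|_\cM\gg1$.
\end{lemma}
\begin{proof}
The map $\Pi\phi(x)=\E_{R\in C}\overline{\chi_{\mu(x)}(R)}\phi(Rx)$ is an orthogonal projection fixing $\Xi$. Put $f=\Pi(\overline{g\star h})$. Then $f$ is bounded and covariant, and $\Lambda(f,g,h)=\|f\|_2^2\gg1$. By the Cauchy--Schwarz inequality,
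\[
\E_{\gamma\in H}\Lambda(\partial_\gamma f,\partial_\gamma g,\partial_\gamma h)\ge|\Lambda(f,g,h)|^2\gg1 .
\]
Each $\partial_\gamma f$ is $C$-invariant, so Lemmas \ref{invariant} and \ref{integrate} give $\|f\|_o\gg1$. The norm $\|\cdot\|_o$ is unchanged by $C$, by complex conjugation, and by multiplication with unimodular functions of the level. Hence $\|g\star h\|_o\ge\|f\|_o$, and Lemma \ref{tame} applies.
\end{proof}

\subsection{Reflections}

The next lemma produces a homology symmetry from an arbitrary correlation. It rests on the fact that a reflection swapping two vertices of a triangle fixes the third.

\begin{lemma}\label{reflect}
If $f,g,h$ are bounded and $|\Lambda(f,g,h)|\gg1$, then for many $o\in X$ there is a bounded $\Xi_o$, covariant at $o$, with $|\E\,\Xi_off^{r_o}|\gg1$.
\end{lemma}
\begin{proof}
Put $g'=\overline{f\star g}$. Two applications of \eqref{dual} give $\Lambda(\bar f,f\star g',f\star g)\gg1$.

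Choose at random a frame $(c,x,x')$, a frame $(x,y,z)$ and $\zeta\in\T$. Let $o$ be the non-absolute point spanned by $x-\zeta x'$. Then $r=r_o$ swaps the points $x$ and $x'$ and fixes $c$. Consider
\[
J=\E\,\overline{f(c)}\,f(y)g'(z)\,f(ry)g(rz).
\]
If $y=\alpha c+\alpha'x'$, then $ry=\alpha c+\alpha'\bar\zeta x$. So as $\zeta$ varies, $ry$ runs uniformly over a $C_c$-orbit on $x'^\perp$. Given $x'$, the points $c$ and $ry$ are independent and uniform on $X\cap x'^\perp$, and $(x',ry,rz)$ is a frame. By Lemma \ref{averages}(i), we may replace $f(ry)g(rz)$ by $(f\star g)(x')$ with error $o(1)$. Hence
\[
J=\Lambda(\bar f,f\star g',f\star g)+o(1),\qquad\text{so }|J|\gg1 .
\]

Now condition on $o$. By symmetry, $o$ is uniform, and $(x,y,z)$ is a uniform frame in which $x$ has level $1/2$. The point $c$ is the pole of the line $ox$, so $\theta(x)=\overline{f(c)}$ is a $C$-invariant function of $x$. Put $\phi=ff^r$ and $\phi'=g'g^r$. Then
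\[
J=\E_o\E_{\boldsymbol\mu}\Lambda_{\boldsymbol\mu}(\theta,\phi,\phi')+O(1/q),
\]
where $\boldsymbol\mu=(\frac12,\mu,\frac12-\mu)$ is generic. Let $\phi_\chi$ be the component of $\phi$ belonging to the character $\chi$ of $C$, and use the subscript $\mu$ for averages over $X_\mu$. Averaging over $C$, and then using the Cauchy--Schwarz inequality and Lemma \ref{mix}, we get
\[
|\Lambda_{\boldsymbol\mu}(\theta,\phi,\phi')|^2\le\E_{R\in C}\Lambda_{\boldsymbol\mu}(1,\partial_R\phi,\partial_R\phi')\le\E_{R\in C}|\langle\phi^R,\phi\rangle_\mu|+o(1).
\]
Since $\langle\phi^R,\phi\rangle_\mu=\sum_\chi\chi(R)\|\phi_\chi\|_\mu^2$, the last average is at most $(\sum_\chi\|\phi_\chi\|_\mu^4)^{1/2}\le\max_\chi\|\phi_\chi\|_\mu$. On each $X_\mu$ let $\Xi_o=\overline{\phi_\chi}$ for a maximising $\chi$. Then $\E\,\Xi_o\phi=\|\Xi_o\|_2^2$, and this has mean $\gg1$ over $o$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
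We first show that $|\Lambda(f,g,h)|\gg1$ implies $\|g\|_{o'}\gg1$ for some $o'\in X$. By \eqref{dual}, Lemma \ref{reflect} applies with $g\star h$ in place of $f$. Together with Lemma \ref{averages}(ii), it gives $|\Lambda(\Xi_o,gg^{r_o},hh^{r_o})|\gg1$ for many $o$. For these points $\|gg^{r_o}\|_\cM\gg1$, by Lemma \ref{covariant}. Choose $o'$ such that many points of $o'^\perp$ are among them.

For each such $o$, some function $g^{r_o}\bar e_{A_o}$ has inner product of modulus $\gg1$ with $\bar g$. By the Cauchy--Schwarz inequality, many pairs of these functions have inner product of modulus $\gg1$ with each other. Thus $\|\partial_\gamma g\|_\cM\gg1$ for $\gamma=r_{o_1}r_{o_2}\in H_{o'}$, for many pairs $o_1,o_2\in X\cap o'^\perp$.

Given $\gamma$, the point $o_1$ determines $o_2$. Also $r_{o_1}\gamma$ has trace zero on $o'^\perp$, which means that $o_1^*(\gamma-\gamma^{-1})o_1=0$. Unless $\gamma=\pm1$ on $o'^\perp$, this equation has at most $q+1$ solutions. So many elements $\gamma\in H_{o'}$ occur, and Lemma \ref{integrate} gives $\|g\|_{o'}\gg1$.

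Finally, $\Lambda(\bar f,f\star h,\bar h)\gg1$ by \eqref{dual}. What we have just shown gives $\|f\star h\|_{o'}\gg1$ for some $o'$. Lemma \ref{tame} then gives $\|f\|_\cM\gg1$.
\end{proof}

\subsection{Passing to an abelian group}

Let $\cM_t$ be the set of matrices in $\cM$ of trace $t$. We use Green's removal lemma \cite[Theorem 1.5]{Gr1}. It states that if three subsets of an abelian group of order $k$ contain $o(k^2)$ solutions of $a+b+c=0$, then all solutions can be destroyed by deleting $o(k)$ elements.

\begin{lemma}\label{model}
Let $\eta>0$, let $q$ be large in terms of $\eta$, and let $S\subseteq X$ be triangle-free. There are $\tilde f:\cM_1\to[0,1+\eta]$ and $\cS\subseteq\cM_1$ such that
\begin{itemize}
\item[(i)] $I\notin\cS+\cS+\cS$, and $\tilde f\,\one_{\cM_1\setminus\cS}$ has mean at most $\eta$;
\item[(ii)] $|\E_{M\in\cM_1}\tilde f(M)\psi(\tr AM)-\E\,\one_Se_A|\le\eta$ for all $A\in\cM$.
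\end{itemize}
\end{lemma}
\begin{proof}
Let $\epsilon$ be small in terms of $\eta$. The characters of $\cM_0$ are the maps $Z\mapsto\psi(\tr AZ)$, with $A$ taken modulo scalars. Sums over $A$ below run over representatives. By Lemma \ref{gauss} the functions $e_A$ are nearly orthogonal. So, as in Lemma \ref{integrate}, only $O(\epsilon^{-2})$ of them satisfy $|\langle\one_S,e_A\rangle|\ge\epsilon$.

Let $\mathcal B\subseteq\cM_0$ be the Bohr set on which all the corresponding characters are within $\epsilon$ of $1$. Put $\kappa_A=|\E_{Z\in\mathcal B}\psi(\tr AZ)|^2$. Then $\sum\kappa_A=|\cM_0|/|\mathcal B|=O_\epsilon(1)$, and $\kappa(Z)=\sum\kappa_A\psi(\tr AZ)$ is non-negative. Define
\[
\tilde f(M)=\E_x\one_S(x)\kappa(M-P_x)=\sum_A\kappa_A\langle\one_S,e_A\rangle\psi(\tr AM).
\]
By Lemma \ref{gauss}, $0\le\tilde f(M)\le\E_x\kappa(M-P_x)=1+o(1)$. For every $A$ we have $(1-\kappa_A)|\langle\one_S,e_A\rangle|\le2\epsilon$, which gives (ii).

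The function $f_1(x)=\tilde f(P_x)$ satisfies $\|\one_S-f_1\|_\cM\le2\epsilon+o(1)$. Since $\Lambda(\one_S,\one_S,\one_S)=0$, Proposition \ref{inverse} shows that $\Lambda(f_1,f_1,f_1)$ is as small as we like when $\epsilon$ is small. By \eqref{sumI} and \eqref{eml},
\[
\Lambda(e_A,e_{A'},e_{A''})=\psi(\tr A'')\,\E e_{A-A''}\,\E e_{A'-A''}+O(1/q).
\]
This is $O(1/q)$ unless $A=A'=A''$. Hence, up to $o(1)$, $\Lambda(f_1,f_1,f_1)$ is the mean of $\tilde f(M)\tilde f(M')\tilde f(M'')$ over the solutions of $M+M'+M''=I$ in $\cM_1$. So the set $\{\tilde f\ge\eta/2\}$ contains an arbitrarily small proportion of these solutions. By the removal lemma, deleting at most $\eta|\cM_1|/4$ of its elements leaves a set $\cS$ as in (i).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{Th2}]
Lemma \ref{model} gives $|S|/n\le|\cS|/|\cM_1|+3\eta$, so we may assume that $\cS\ne\emptyset$. Let $W\le\cM_0$ be the stabiliser of $\cS+\cS+\cS$. Its index $j$ is a power of $p$, and $j>1$ because the sumset misses $I$. Suppose that $\cS$ meets $k$ cosets of $W$. By Kneser's theorem \cite{Kn}, the sumset contains at least $3k-2$ cosets. Hence $3k-2\le j-1$, and
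\begin{equation}\label{kneser}
\frac{|\cS|}{|\cM_1|}\le\frac kj\le\frac1j\Big\lfloor\frac{j+1}3\Big\rfloor\le c_p .
\end{equation}
As $\eta$ is arbitrary, the bound follows.
\end{proof}

\section{The lower bound and exact values}

\subsection{A lower bound}

Let $q$ be odd. If $B\subseteq F$ and $1\notin B+B+B$, then the points with level in $B$ form a triangle-free set. By \eqref{levels} it has size $|B|q^3+O(q^3)$. This is the pencil construction of \cite{MP}, with a non-absolute point in place of an absolute one. We use the following standard sets, which are largest possible by a result of Bajnok \cite{Ba}.
\begin{itemize}
\item If $p=3$, let $B$ be an additive subgroup of index $3$ not containing $1$.
\item If $p=3k+1$, identify $F$ with $\F_p^m$. Let $B-\frac13$ consist of the $(q-1)/3$ vectors whose first non-zero coordinate lies in $\{1,\dots,k\}$.
\item If $p=3k-1$, choose an $\F_p$-linear map $\ell:F\to\F_p$ with $\ell(\frac23)=k$, and let $B-\frac13=\ell^{-1}(\{k,\dots,2k-1\})$.
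\end{itemize}
In each case $|B|=c_pq+O(1)$, which completes the proof of Theorem \ref{Th2}. In the last case $|B|=c_pq$ and $1\in B$, and hence $0\notin B$. By \eqref{levels} the set then has exactly $c_pq(q^3-q)+q^2$ points. This is the lower bound of Theorem \ref{Th3}.

\subsection{The upper bound in Theorem \ref{Th3}}

Fix $p$, and let $S$ be triangle-free with $|S|\ge c_pq^4$. Apply Lemma \ref{model} with $\eta$ small in terms of $p$. Then \eqref{kneser} forces $j=p$ and $k=(p+1)/3$. So there are a non-scalar $A\in\cM$ and a $k$-set $U\subseteq\F_p$ such that $\ell(M)=\Tr(\tr AM)$ satisfies
\[
\ell(\cS)=U,\qquad \ell(I)\notin U+U+U .
\]
Let $S_1=\{x\in X:\ell(P_x)\in U\}$. Expand the indicator function of $\F_p\setminus U$ in characters. Lemma \ref{model} gives $|S\setminus S_1|\le(p+1)\eta n$, and Lemma \ref{gauss} gives $|S_1|=c_pn+O(q^3)$. So $S^-=S_1\setminus S$ has at most $2p\eta q^4$ points.

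Call $x\in X$ \emph{exceptional} if the form of $A$ on $x^\perp$ is a multiple of $(\cdot,\cdot)$. Let $S^+$ consist of the non-exceptional points of $S\setminus S_1$. By the Cauchy--Davenport theorem, $|U+U|\ge2k-1=p-k$. Hence $\ell(I)-(U+U)$ is the complement of $U$.

For $x\in S^+$ we can therefore write $\ell(I)-\ell(P_x)=a+b$ with $a,b\in U$. By Lemma \ref{gauss}, $d/p+O(q)$ points $y\in X\cap x^\perp$ have $\ell(P_y)=a$. So at least $q^2/(3p)$ triangles through $x$ have two vertices in $S_1$, and each of them contains a point of $S^-$. By \eqref{eml},
\[
\frac{q^2}{3p}|S^+|\le q^{-2}|S^+||S^-|+q\sqrt{|S^+||S^-|}.
\]
For $\eta\le1/(12p^2)$ this gives $|S^+|\le36p^2|S^-|/q^2\le|S^-|$. Thus $|S|\le|S_2|$, where $S_2$ is the union of $S_1$ and the exceptional points. There are three cases.
\begin{itemize}
\item \emph{No $A-tI$ has rank one.} The polar line of an exceptional point lies in one of at most three singular Hermitian curves, each consisting of $q+1$ lines. By Lemma \ref{gauss}, $|S_2|=c_pn+O(q^2)<c_pq^4$.
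\item \emph{$A=tI+t'uu^*$ with $u$ absolute.} No point is exceptional. The function $N((x,u))$ on $X$ takes each value at most $q^3$ times, and $S_1$ is the preimage of $c_pq$ values. So $|S_2|\le c_pq^4$.
\item \emph{$A=tI+t'P_o$ with $o\in X$.} Only $o$ is exceptional, and $S_1$ is a union of $c_pq$ level sets. By \eqref{levels}, $|S_2|\le c_pq(q^3-q)+q^2$.
\end{itemize}
This proves Theorem \ref{Th3}.\qed

\section{Conclusion and open problems}

The table compares our results with those of \cite{MP}, whose upper bound was $(q^4+q)/2$ in every row.

\begin{center}
\def\arraystretch{1.4}
\begin{tabular}{|c|c|c|}
\hline
characteristic & lower bound in \cite{MP} & $\tf(q)$\\ \hline
$p=2$ & $q^4/2$ & $q^4/2$\\
$p=3$ & $q^3+2q^2-2q-1$ & $(\frac13+o(1))q^4$\\
$p\equiv1\pmod3$ & $(\frac13-\frac1{3p})q^4$ & $(\frac13+o(1))q^4$\\
$p\equiv2\pmod3$, $p\ge5$ & $c_pq^4$ & $(c_p+o(1))q^4$; exact for large $m$\\ \hline
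\end{tabular}
\end{center}

Theorem \ref{Th2} carries over to the Figueroa plane of order $q^6$ with an inherited unitary polarity. By \cite[Section 5]{MP}, its triangles correspond to those of $\mathrm{PG}(2,q^6)$ under a bijection of points, once $O(q^{10})$ points are removed from each plane. So the maximum there is $(c_p+o(1))q^{12}$.

Because we use \cite{BGT}, our proofs give no explicit rate in Theorem \ref{Th2} and no explicit threshold in Theorem \ref{Th3}. They also depend on the unitary group, and do not improve \eqref{MPbound} for arbitrary planes.

\begin{problem}
Is $\tf(q)=c_pq^4+O(q^3)$ for all $q$? What is the exact value when $p\not\equiv2\pmod3$?
\end{problem}

\begin{problem}
Is there a non-Desarguesian plane with a unitary polarity for which equality holds in \eqref{MPbound}?
\end{problem}

\begin{thebibliography}{99}
\bibitem{Ba} B. Bajnok, The $h$-critical number of finite abelian groups, arXiv:1412.4058, 2014.
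\bibitem{BGT} E. Breuillard, B. Green, T. Tao, The structure of approximate groups, \emph{Publ. Math. IH\'ES}, 116:115--221, 2012.
\bibitem{DDT} H. Darmon, F. Diamond, R. Taylor, Fermat's Last Theorem, in \emph{Current Developments in Mathematics 1995}, International Press.
\bibitem{Gl} A.M. Gleason, Measures on the closed subspaces of a Hilbert space, \emph{J. Math. Mech.}, 6:885--893, 1957.
\bibitem{Gk} D. Gluck, Sharper character value estimates for groups of Lie type, \emph{J. Algebra}, 174:229--266, 1995.
\bibitem{Go1} W.T. Gowers, A new proof of Szemer\'edi's theorem for arithmetic progressions of length four, \emph{Geom. Funct. Anal.}, 8:529--551, 1998.
\bibitem{Go2} W.T. Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.}, 17:363--387, 2008.
\bibitem{Gr1} B. Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.}, 15:340--376, 2005.
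\bibitem{Gr2} B. Green, Roth's theorem in the primes, \emph{Ann. of Math.}, 161:1609--1636, 2005.
\bibitem{Kn} M. Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, \emph{Math. Z.}, 58:459--484, 1953.
\bibitem{KLP} D. Koh, S. Lee, T. Pham, On the finite field cone restriction conjecture in four dimensions and applications in incidence geometry, arXiv:2004.06593, 2020.
\bibitem{LT} J. Loucks, C. Timmons, Triangle-free induced subgraphs of polarity graphs, arXiv:1703.06347, 2017.
\bibitem{MP} S. Mattheus, F. Pavese, Triangle-free induced subgraphs of the unitary polarity graph, arXiv:1710.09131, 2017.
\bibitem{MPS} S. Mattheus, F. Pavese, L. Storme, On the independence number of graphs related to a polarity, arXiv:1704.00487, 2017.
\bibitem{MW} D. Mubayi, J. Williford, On the independence number of the Erd\H os--R\'enyi and projective norm graphs and a related hypergraph, \emph{J. Graph Theory}, 56:113--127, 2007.
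\bibitem{P} T.D. Parsons, Graphs from projective planes, \emph{Aequationes Math.}, 14:167--189, 1976.
\bibitem{Pe} S. Peluse, On the polynomial Szemer\'edi theorem in finite fields, \emph{Duke Math. J.}, 168:749--774, 2019.
\bibitem{SS} M. Sipser, D.A. Spielman, Expander codes, \emph{IEEE Trans. Inform. Theory}, 42:1710--1722, 1996.
\bibitem{T} T. Tao, Product set estimates for non-commutative groups, \emph{Combinatorica}, 28:547--594, 2008.
\end{thebibliography}
\end{document}
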